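\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\prob}[1]{\mathbb{P}\{#1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Val}{\operatorname{val}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ed}{\mathcal{E}}

\begin{document}

\title[A local central limit theorem for expander walks with many labels]{An optimal local central limit theorem for random walks on expander graphs with many labels}
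\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiclana and Peres proved a local central limit theorem for the number of ones seen in $t$ steps by the random walk on a $d$-regular $\lambda$-expander with a binary labelling. We prove such a theorem for the histogram of a labelling with any number of labels, uniformly in the degree. If the labels have frequencies $p_1,\dots,p_q$, then the Gaussian approximation holds as soon as $\eps^2=(1-\lambda)^{-3}t^{-1}\sum_a1/p_a$ is small. The error is at most an absolute constant times $\eps$, both relative to the peak of the Gaussian density and in total variation. For balanced labellings $\eps=q/\sqrt{(1-\lambda)^3t}$, and this is optimal in all three parameters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite regular graph $G=(V,E)$, possibly with loops and multiple edges, is a \emph{$\lambda$-expander} if its transition matrix has norm at most $\lambda<1$ on the functions of mean zero. A walk on such a graph is a cheap substitute for a sequence of independent vertices. To test the substitute, one labels the vertices and applies a function to the sequence of labels seen by the walk. A symmetric test function sees only the histogram of this sequence, so we would like to know the law of the histogram. For two labels, Chiclana and Peres \cite{CP} proved a local central limit theorem whose error depends on $\lambda$ and on the degree, but not on $|V|$. In this paper we remove the dependence on the degree, allow any number of labels, and find the optimal dependence on that number and on the spectral gap.

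A \emph{labelling} is a surjective map $\Val\colon V\to\{1,\dots,q\}$ with $q\ge2$. Let $p_a$ be the fraction of vertices with label $a$. The labelling is \emph{balanced} if every $p_a$ equals $1/q$. Let $(X_i)$ be the simple random walk on $G$ with uniform initial distribution. Its \emph{histogram} $Z_t$ is given by
\[
Z_t(a)=\#\{0\le i<t\colon \Val(X_i)=a\},
\]
and takes values in $\Z^q_t=\{k\in\Z^q\colon \sum_ak_a=t\}$. Write $\bar k$ for the vector $k$ without its last coordinate. The matrix $\Sigma=\lim_{t\to\infty}\Cov(\bar Z_t)/t$ is invertible by Lemma \ref{lem:var}. Put
\[
R(k)^2=(\bar k-t\bar p)^{\mathsf T}(t\Sigma)^{-1}(\bar k-t\bar p),\qquad g_t^*=\det(2\pi t\Sigma)^{-1/2},\qquad g_t(k)=g_t^*e^{-R(k)^2/2},
\]
with $R(k)\ge 0$. Thus $g_t$ is the approximating Gaussian density and $g_t^*$ is its peak. Our bounds are expressed through
\begin{equation}\label{eq:eps}
\eps=\Bigl(\frac{1}{(1-\lambda)^3\,t}\sum_{a=1}^q\frac1{p_a}\Bigr)^{1/2}.
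\end{equation}
Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. The constants in $O(\cdot)$ are absolute as well.

\begin{theorem}\label{thm:main}
Let $G$ be a $\lambda$-expander of any degree, with any labelling. If $\eps\le c$, then
\begin{equation}\label{eq:main}
\bigl|\prob{Z_t=k}-g_t(k)\bigr|\le C\eps\, g_t^*\,e^{-R(k)}\qquad\forall\,k\in\Z^q_t .
\end{equation}
Moreover, whenever $\eps(1+R(k)^3)\le c$,
\begin{equation}\label{eq:relative}
\Bigl|\frac{\prob{Z_t=k}}{g_t(k)}-1\Bigr|\le C\eps\,(1+R(k)^3).
\end{equation}
\end{theorem}

For two labels the restriction on $\eps$ can be dropped.

\begin{corollary}\label{cor:binary}
Let $G$ be a $\lambda$-expander and let $\Val\colon V\to\{0,1\}$ have mean $\alpha\in(0,1)$. Put $Y_t=\sum_{i<t}\Val(X_i)$ and $\sigma^2=\lim_t\Var(Y_t)/t$, and let $\phi$ be the standard normal density. Then
\[
\Bigl|\prob{Y_t=k}-\frac1{\sigma\sqrt t}\,\phi\Bigl(\frac{k-\alpha t}{\sigma\sqrt t}\Bigr)\Bigr|\le\frac{C}{\alpha(1-\alpha)(1-\lambda)^2}\,\frac1t\qquad\forall\,k\in\Z\quad\forall\,t\ge1 .
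\]
\end{corollary}

For $\alpha=1/2$, the main theorem of \cite{CP} is this inequality with $2\cdot10^{13}d^9(1-\lambda)^{-10}$ in front of $1/t$, where $d$ is the degree.

When $q$ is large, $g_t(k)$ is exponentially smaller than $g_t^*$ at a typical point $k$, so one cannot bound the total variation distance by summing \eqref{eq:main}. Our proof also controls the relative error at typical points, which gives the next result. Let $\mathcal N_t$ be the discretized normal distribution on $\Z^q_t$, with probabilities proportional to $g_t(k)$.

\begin{theorem}\label{thm:tv}
For every $\lambda$-expander, every labelling and every $t\ge1$,
\[
\|Z_t-\mathcal N_t\|_{TV}\le C\eps .
\]
\end{theorem}

\begin{remark}
These three results follow from an Edgeworth expansion with error of order $\eps^2$, Theorem \ref{thm:general}. They hold, with the same proofs, for every stationary finite Markov chain whose transition operator has $L^2$ norm at most $\lambda$ on the functions of mean zero. Reversibility is not needed, so directed expanders are included.
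\end{remark}

For fixed $\lambda$ and a large alphabet, Theorem \ref{thm:tv} gives the true order of the distance for \emph{every} graph and labelling.

\begin{theorem}\label{thm:lower}
For each $\lambda<1$ there are $q_0(\lambda)$ and $c(\lambda)>0$ such that, for every $\lambda$-expander and every labelling with $q\ge q_0(\lambda)$,
\[
\|Z_t-\mathcal N_t\|_{TV}\ge c(\lambda)\,\eps\qquad\text{whenever }\eps\le c(\lambda).
\]
\end{theorem}

For instance, give each vertex its own label, so that $Z_t$ is the field of local times. On any $\lambda$-expander with a large number $n$ of vertices, its distance from $\mathcal N_t$ is of order exactly $n/\sqrt t$ once $t$ exceeds a large multiple of $n^2$. The next example shows that the power of $1-\lambda$ in \eqref{eq:eps} is also correct.

\begin{example}\label{ex:sharp}
There is an absolute constant $\lambda_0<1$ with the following property. For all $\lambda\in[\lambda_0,1)$ and $q\ge2$ there is a $\lambda$-expander with a balanced labelling by $q$ labels such that, whenever $\eps=q/\sqrt{(1-\lambda)^3t}\le c$,
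\[
\max_k\bigl|\prob{Z_t=k}-g_t(k)\bigr|\ge c\,\eps\,g_t^*\qquad\text{and}\qquad\|Z_t-\mathcal N_t\|_{TV}\ge c\,\eps .
\]
For $q=2$ the maximum is at least $c(1-\lambda)^{-2}/t$, which matches Corollary \ref{cor:binary}.
\end{example}

Section \ref{sec:previous} reviews earlier results and describes the method, and Section \ref{sec:prelim} fixes notation. Section \ref{sec:general} contains the general theorem for Markov chains. We deduce Theorem \ref{thm:main} and Corollary \ref{cor:binary} in Section \ref{sec:main}, and Theorems \ref{thm:tv} and \ref{thm:lower} in Section \ref{sec:tv}. Example \ref{ex:sharp} is constructed in Section \ref{sec:example}.

\section{Previous work}\label{sec:previous}

For a fixed finite Markov chain, the local limit theorem for occupation counts is due to Kolmogorov \cite{Kol}. Barbour and Xia \cite[Section 4.3]{BX} approximate these counts by a discrete normal vector in total variation, with constants depending on the chain.

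The closest results that are uniform over expanders concern two labels. Besides the local theorem quoted above, Chiclana and Peres \cite{CP} obtain the total variation bound $C(\lambda,d)(\log t)^{1/4}/\sqrt t$. They extract independent Bernoulli variables from the backtracking steps of the walk. Such steps have probability $1/d$, which is how the degree enters. For small $\lambda$ and any degree, Golowich \cite{Gol} proves the total variation bound $\lambda/t^{1/2-o(1)}$, with the law of a sticky two-state walk in the role of the discrete normal. He asks whether the factor $t^{o(1)}$ can be removed, and whether the theorem extends to more than two labels. Theorem \ref{thm:tv} does both for the discretized Gaussian. It does not contain Golowich's factor $\lambda$. By Theorem \ref{thm:lower} with $\lambda=0$, no such factor is possible for this target.

For larger alphabets, Golowich and Vadhan \cite{GV} and Jeronimo, Mittal and Roy \cite{JMR} compare $Z_t$ with the multinomial distribution. The latter authors obtain the bound $O(q\lambda)$ for balanced labellings. That distance does not in general tend to zero with $t$, because the covariances differ. For independent samples, normal approximation of the multinomial distribution with growing $q$ was studied by Carter \cite{Car} and Ouimet \cite{Oui}. Saddlepoint approximations of densities in growing dimension were obtained by Tang and Reid \cite{TR} and by Katsevich \cite{Kat}, whose leading error is the squared dimension over the sample size.

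Our proof uses Nagaev's spectral method \cite{Nag} and the classical contour shift that underlies saddlepoint approximations. The use of several $L^s$ norms in the perturbation argument is in the spirit of Herv\'e and P\`ene \cite{HP}. The main difficulty is the Fourier integral away from the origin. A Gaussian bound for the characteristic function with the wrong constant in the exponent loses a factor exponential in $q$ after integration, and a rare label does not supply enough decay to pay for it. We therefore cut the torus into small boxes. On each box that matters, we show that the logarithm of the leading eigenvalue has nearly the same quadratic part as at the origin. The integral over the box is then controlled by the correct Gaussian volume times the value at a single point, and a crude bound is enough for that value.

\section{Preliminaries}\label{sec:prelim}

From now on $(X_i)_{i\in\Z}$ is a stationary Markov chain on a finite set $V$, with transition matrix $P$ and stationary distribution $\mu>0$, and $p_a=\mu\{\Val=a\}$. We write $\mu(f)$ for the mean of $f$, and put $Jf=\mu(f)$ and $\langle f,h\rangle=\mu(fh)$, without complex conjugation. The $L^s$ norm of a function on $(V,\mu)$, or of a random variable, is $\|\cdot\|_s$. Operator norms are taken on $L^2(\mu)$ unless stated otherwise. For complex $\xi$ we put $\Var\xi=\E|\xi-\E\xi|^2$. Our standing assumption is
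\[
\|P-J\|\le\lambda<1,\qquad\text{and we write }\gamma=1-\lambda .
\]
Let $S_m(f)=\sum_{i=0}^{m-1}f(X_i)$. For real $f$ of mean zero, define
\[
\sigma^2(f)=\lim_{m\to\infty}\frac{\E S_m(f)^2}m,\qquad
\kappa(f)=\lim_{m\to\infty}\frac{\E S_m(f)^3}m=\sum_{i,j\in\Z}\E f(X_0)f(X_i)f(X_j).
\]
The first lemma is the usual martingale approximation.

\begin{lemma}\label{lem:var}
For real $f$ of mean zero,
\[
\tfrac\gamma2\|f\|_2^2\le\sigma^2(f)\le\tfrac2\gamma\|f\|_2^2\qquad\text{and}\qquad\bigl|\|S_m(f)\|_2-\sqrt m\,\sigma(f)\bigr|\le2\sigma(f)/\sqrt\gamma .
\]
\end{lemma}

\begin{proof}
Let $h=\sum_{j\ge0}P^jf$, so that $f=h-Ph$ and
\[
S_m(f)=\sum_{i=1}^m\bigl(h(X_i)-Ph(X_{i-1})\bigr)+h(X_0)-h(X_m).
\]
The sum is a martingale. Hence $\sigma^2(f)=\|h\|_2^2-\|Ph\|_2^2\ge(1-\lambda^2)\|h\|_2^2$, and the second assertion follows. The lower bound on $\sigma^2(f)$ follows from $\|f\|_2\le(1+\lambda)\|h\|_2$. The upper bound follows from $\sigma^2(f)=\|f\|_2^2+2\sum_{j\ge1}\langle f,P^jf\rangle$.
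\end{proof}

Fix $t$. We identify a function of the label with the corresponding function on $V$. Let $H$ be the $(q-1)$-dimensional space of real functions of the label with mean zero. Give it the inner product $x\cdot y$ whose norm is
\[
|x|^2=t\sigma^2(x).
\]
We extend $x\cdot y$ bilinearly to $H+iH$, and put $|x+iy|^2=|x|^2+|y|^2$. Let $\nu$ be the standard Gaussian measure on $H$. We normalize Lebesgue measure $dy$ so that $d\nu=e^{-|y|^2/2}dy$. For $k\in\Z_t^q$, define $x_k\in H$ by $x_k\cdot f=\sum_ak_af(a)$ for all $f\in H$. Finally, let
\[
\Gamma=\{2\pi(j-\mu(j))\colon j\in\Z^q\},\qquad D=\{y\in H\colon\|y\|_2\le\|y-w\|_2\ \ \forall\,w\in\Gamma\}.
\]
The set $D$ is a compact convex fundamental domain for the lattice $\Gamma$.

In the coordinates $y=\theta-\mu(\theta)$ with $\theta\in\mathbb R^{q-1}\times\{0\}$, the inner product has matrix $t\Sigma$, the lattice $\Gamma$ is $2\pi\Z^{q-1}$, and $x_k=(t\Sigma)^{-1}(\bar k-t\bar p)$. Therefore $|x_k|=R(k)$, and $D$ has measure $1/g_t^*$. The points $x_k$ form a translate of the lattice dual to $\Gamma/2\pi$, which has covolume $g_t^*$.

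For $z\in H+iH$ let $A_zf=e^zPf$ and $M(z)=\E e^{S_t(z)}=\langle1,A_z^t1\rangle$. Fourier inversion gives, for every $x\in H$,
\begin{equation}\label{eq:inversion}
\prob{Z_t=k}=g_t^*\int_DM(x+iy)\,e^{-(x+iy)\cdot x_k}\,dy .
\end{equation}

\begin{lemma}\label{lem:D}
The set $D$ contains every $y\in H$ with $\|y\|_\infty\le\pi/2$. Every $y\in D$ satisfies $\Var(e^{iy})\ge\|y\|_2^2/5$.
\end{lemma}

\begin{proof}
The first claim follows from the formula $\Var f=\frac12\sum_{a,b}p_ap_b(f(a)-f(b))^2$. For the second, let $s$ be an argument of $\mu(e^{iy})$, and choose $j\in\Z^q$ with $\|y-s-2\pi j\|_\infty\le\pi$. Then
\[
\|y\|_2^2\le\|y-s-2\pi j\|_2^2\le\tfrac{\pi^2}4\|e^{iy}-e^{is}\|_2^2=\tfrac{\pi^2}2\bigl(1-|\mu(e^{iy})|\bigr)\le5\Var(e^{iy}).\qedhere
\]
\end{proof}

We use three classical facts about $\nu$, none of which depends on the dimension; see \cite[Chapters 3 and 5]{BLM} and \cite[Chapter 5]{Jan}.
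\begin{itemize}
\item \emph{Poincar\'e inequality:} $\Var_\nu F\le\int|\nabla F|^2d\nu$.
\item \emph{Concentration:} if $F$ is $s$-Lipschitz, then $\int\exp\bigl((F-\nu(F))^2/4s^2\bigr)d\nu\le2$.
\item \emph{Hypercontractivity:} $\|F\|_{L^4(\nu)}\le C\|F\|_{L^1(\nu)}$ for every polynomial $F$ of degree at most $12$.
\end{itemize}
We also note that $\sum_{j\in\Z}e^{-sj^2}\le1+2/s$ for $s>0$. Taking a product over the labels gives
\begin{equation}\label{eq:theta}
\sum_{j\in\Z^q\setminus\{0\}}\exp\Bigl(-s\gamma^3t\sum_ap_aj_a^2\Bigr)\le e^{2\eps^2/s}-1\qquad\forall\,s>0 .
\end{equation}

\begin{lemma}\label{lem:poisson}
If $\eps\le1$ and $F$ is a polynomial on $H$ of degree at most $12$, then
\[
\Bigl|\sum_{k\in\Z^q_t}g_t(k)F(x_k)-\int F\,d\nu\Bigr|\le C\eps^2\int|F|\,d\nu .
\]
\end{lemma}

\begin{proof}
By Poisson summation, the left side is at most $\sum_{w\in\Gamma\setminus\{0\}}|\int Fe^{iw\cdot y}d\nu|$. The component of degree $m$ in the Hermite expansion of $e^{iw\cdot y}$ has norm $|w|^me^{-|w|^2/2}/\sqrt{m!}$. So the term indexed by $w$ is at most $Ce^{-|w|^2/4}\|F\|_{L^2(\nu)}$. We can write $w=2\pi(j-\mu(j))$ with $|\mu(j)|\le1/2$. Then $|w(a)|\ge\pi|j_a|$, and Lemma \ref{lem:var} gives $|w|^2/4\ge\gamma t\sum_ap_aj_a^2$. Now apply \eqref{eq:theta} and hypercontractivity.
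\end{proof}

\section{A general local Edgeworth expansion for Markov chains}\label{sec:general}

We group the steps of the chain into blocks of length $\ell=\lceil L/\gamma\rceil$. Here $L\ge16$ is an absolute constant, to be fixed before Lemma \ref{lem:expansion}. Put
\[
N=t/\ell,\qquad u_z=S_\ell(z),\qquad\rho(z)=N^{1/4}\|u_z\|_4\qquad(z\in H+iH).
\]
The number $N$ need not be an integer. By Lemma \ref{lem:var},
\begin{equation}\label{eq:block}
\sqrt N\|u_z\|_2\ge\tfrac12|z|,\qquad\sqrt N\|S_m(z)\|_2\le\tfrac32|z|\quad(0\le m\le\ell).
\end{equation}
Since $\sum_a1/p_a\ge q^2$, we also have
\begin{equation}\label{eq:N}
N\ge c\gamma t\ge cq^2/(\gamma\eps)^2 .
\end{equation}
Let $\Theta=t\kappa/6$. This is a real cubic form on $H$, and we extend it to $H+iH$ as a polynomial. For $x\in H$, define the Edgeworth term $\Ed(x)$ and the error function $\Delta(x)\ge0$ by
\begin{align*}
\Ed(x)&=\int\Theta(x+iy)\,d\nu(y)=\Theta(x)-\int\partial_x\Theta\,d\nu,\\
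\Delta(x)^2&=\eps^2+\ell^2\sum_ax(a)^2+\rho(x)^4+\Theta(x)^2+\int|\Theta(x+iy)|^2d\nu(y),
\end{align*}
where $\partial_x$ is the derivative in the direction $x$. Note that $|\Ed|\le\Delta$, and that $\Delta^2$ is a polynomial of degree at most $6$. Lemma \ref{lem:moments} will show that $\Delta$ is typically of order $\eps$.

\begin{theorem}\label{thm:general}
For every $x\in H$ with $\Delta(x)\le c$, and every $k\in\Z^q_t$,
\[
\bigl|\prob{Z_t=k}-g_t(k)(1+\Ed(x_k))\bigr|\le C\Delta(x)^2\,g_t^*\,e^{|x|^2/2-x\cdot x_k}.
\]
\end{theorem}

We begin with two lemmas on the contractions $A_{iy}$, $y\in H$. In both, the relevant quantity is
\[
K(y)=N\Var(e^{iu_y}).
\]

\begin{lemma}\label{lem:crude}
For $y\in H$ and $m\ge1$,
\begin{equation}\label{eq:crude1}
\|A_{iy}^{2m}\|^2\le1-\tfrac1{11}\min\{1,\gamma m\}\Var(e^{iS_m(y)}).
\end{equation}
Consequently,
\begin{equation}\label{eq:crude2}
\|A_{iy}^{2\ell}\|^N\le\exp\bigl(-cK(y)-c\gamma t\|y\|_2^2\bigr)\qquad\forall\,y\in D .
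\end{equation}
\end{lemma}

\begin{proof}
Let $\|v\|_2=1$ and $v_j=A_{iy}^jv$. Put $s=(1-\|v_{2m}\|_2^2)/\min\{1,\gamma m\}$. We have
\begin{equation}\label{eq:dissipation}
\|v_j\|_2^2-\|v_{j+1}\|_2^2=\|v_j\|_2^2-\|Pv_j\|_2^2\ge\gamma\Var v_j .
\end{equation}
Summing over $j<2m$, we find $j<m$ with $\Var v_j+\Var v_{j+m}\le s$. Let $\xi=e^{iS_m(y)}$. Since $v_{j+m}(X_0)=\E[\xi v_j(X_m)\mid X_0]$,
\[
\|\xi v_j(X_m)-v_{j+m}(X_0)\|_2^2=\|v_j\|_2^2-\|v_{j+m}\|_2^2\le s .
\]
Replacing $v_j$ and $v_{j+m}$ by their means gives $|\mu(v_j)|^2\Var\xi\le9s$. Also $1-|\mu(v_j)|^2\le2s$ and $\Var\xi\le1$. Hence $\Var\xi\le11s$, which is \eqref{eq:crude1}. For \eqref{eq:crude2}, take the geometric mean of the bound for $m=\ell$ and the $\ell$-th power of the bound for $m=1$, and use Lemma \ref{lem:D}.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $y\in H$ satisfy $K(y)\le N/L$. Choose $\omega\in\mathbb C$ with $|\omega|=1$ and $\omega\E e^{iu_y}>0$. Then $\|\omega A_{iy}^\ell-J\|\le4/\sqrt L$.
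\end{lemma}

\begin{proof}
The hypothesis says that $|\E e^{iu_y}|^2\ge1-1/L$. Hence
\[
\|\omega A_{iy}^\ell1-1\|_2^2\le\|\omega e^{iu_y}-1\|_2^2\le2/L .
\]
It remains to show that $\|A_{iy}^\ell v\|_2\le2/\sqrt L$ when $\|v\|_2=1$ and $\mu(v)=0$. Put $v_j=A_{iy}^jv$ and $w_j=A_{iy}^j1$. By \eqref{eq:dissipation} there is $j<\ell$ with $\Var v_j+\Var w_j\le2/L$. Moreover $\|w_j\|_2^2\ge\|w_\ell\|_2^2\ge1-1/L$, so $|\mu(w_j)|^2\ge1-3/L$.

The Hermitian form $\|f\|_2^2-\|A_{iy}^jf\|_2^2$ is nonnegative. Its Cauchy--Schwarz inequality, applied to $v$ and $1$, gives $|\mu(v_j\overline{w_j})|\le L^{-1/2}$. Thus $|\mu(v_j)\mu(w_j)|\le L^{-1/2}+L^{-1}$, which implies $|\mu(v_j)|^2\le2/L$. We conclude that $\|v_\ell\|_2^2\le\|v_j\|_2^2\le4/L$.
\end{proof}

Next we study operators close to $J$. For a function $W$ of $(X_0,\dots,X_\ell)$, define
\[
T_Wf(X_0)=\E[Wf(X_\ell)\mid X_0],\qquad T'_Wf(X_\ell)=\E[Wf(X_0)\mid X_\ell].
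\]
These operators are transposes of each other for $\langle\cdot,\cdot\rangle$, and $A_z^\ell=T_{\exp(u_z)}$. Both satisfy the H\"older bound $\|T_Wf\|_2\le\|W\|_4\|f\|_4$.

Let $\beta>0$ be a small absolute constant. Call $W$ \emph{admissible} if $|W|\le2$ and $\|T_W-J\|\le3\beta$. The resolvent of $J$ has norm at most $4$ on the circles $|s|=1/2$ and $|s-1|=1/4$. So the Neumann series and Cauchy's formula give the following for admissible $W$. The operator $T_W$ has a simple eigenvalue $\zeta=\zeta(W)=1+O(\beta)$, and its other eigenvalues have modulus less than $1/2$. The corresponding eigenvectors $v$ of $T_W$ and $v'$ of $T'_W$, normalized to have mean one, equal $1+O(\beta)$ in $L^2$. Finally,
\begin{equation}\label{eq:powers}
\langle1,T_W^jf\rangle=\zeta^j\,\frac{\langle v',f\rangle}{\langle v',v\rangle}+O(2^{-j}\|f\|_2)\qquad\forall\,j\ge0 .
\end{equation}

We claim that, if $\mu(\tilde v)=1$ and $|\tilde\zeta|\ge1/2$, then
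\begin{equation}\label{eq:stability}
\|\tilde v-v\|_s\le C\|T_W\tilde v-\tilde\zeta\tilde v\|_s\qquad(s=2,4).
\end{equation}
Indeed, $T_W-J$ has norm at most $3$ on $L^\infty$, so by the Riesz--Thorin theorem it has norm at most $3\sqrt\beta$ on $L^s$. The equation $\zeta v=1+(T_W-J)v$ then gives $\|v\|_s\le2$. With $f=\tilde v-v$, the residual is
\[
h:=T_W\tilde v-\tilde\zeta\tilde v=(\zeta-\tilde\zeta)v+(T_W-J)f-\tilde\zeta f .
\]
Taking means gives $|\zeta-\tilde\zeta|\le\|h\|_s+3\sqrt\beta\|f\|_s$. Hence $\frac12\|f\|_s\le3(\|h\|_s+3\sqrt\beta\|f\|_s)$, and \eqref{eq:stability} follows. The same argument applies to $T'_W$.

Taking $\tilde v=1$ and $\tilde\zeta=1$, and using $\zeta=\E[Wv(X_\ell)]$, we obtain
\begin{equation}\label{eq:first}
\|v-1\|_s+\|v'-1\|_s\le C\|W-1\|_s\quad(s=2,4),\qquad\zeta(W)=\E W+O(\|W-1\|_2^2).
\end{equation}

We fix $\beta$ small enough for these facts and for the logarithms in the next proof to be taken near $1$. We then set $L=16/\beta^2$. In particular $\|P^\ell-J\|\le e^{-L}\le\beta$. The point of the next lemma is that the quadratic and cubic terms do not depend on $W_0$.

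\begin{lemma}\label{lem:expansion}
Suppose that $|W_0|=1$, $\E W_0>0$ and $\|T_{W_0}-J\|\le\beta$. Put $\delta=\|W_0-1\|_2$. Then $\log\zeta(W_0)=O(\delta^2)$. There is a complex linear form $\Lambda$ on $H+iH$, equal to zero if $W_0=1$, such that
\[
N\log\zeta(W_0e^{u_z})=N\log\zeta(W_0)+\Lambda(z)+\tfrac12z\cdot z+\Theta(z)+O\bigl(\sqrt N\delta\,\rho(z)^2+\rho(z)^4\bigr)
\]
whenever $\ell\|z\|_\infty\le\beta$. Moreover,
\begin{equation}\label{eq:gradient}
|\partial_h\Theta(z)|\le C|h|\,\rho(z)^2\qquad\forall\,h,z\in H+iH .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_z$, $\tau=\|u\|_4$ and $W=W_0e^u$. Then $|u|\le\beta$ and $W$ is admissible. Let $\zeta_0,v_0,v_0'$ belong to $W_0$, and let $\zeta,v,v'$ belong to $W$. We have $\E W_0=1-\delta^2/2$, so $\delta^2\le2\beta$. Also $\|W_0-1\|_4^2\le2\delta$. By \eqref{eq:first}, $\zeta_0=1+O(\delta^2)$, and each of $W_0-1$, $v_0-1$, $v_0'-1$ is $O(\delta)$ in $L^2$ and $O(\sqrt\delta)$ in $L^4$.

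Let $\chi=\sum_{j\ge0}(T_1-J)^jT_u1$, where $T_1=P^\ell$, and define $\chi'$ in the same way from the transposes. These functions are linear in $z$ and have mean zero. Their $L^s$ norms are at most $2\|u\|_s$ for $s=2,4$. We use $\tilde v=v_0+\chi$ and $\tilde v'=v_0'+\chi'$ as approximate eigenvectors. Since $\chi-T_1\chi=T_u1$,
\[
T_W\tilde v-\zeta_0\tilde v=T_{W-W_0}(v_0-1)+T_{W-W_0-u}1+T_{W-1}\chi+(1-\zeta_0)\chi .
\]
Here $W-W_0-u=(W_0-1)(e^u-1)+(e^u-1-u)$. By H\"older's inequality, each of the four terms is $O(\tau\sqrt\delta+\tau^2)$ in $L^2$. By \eqref{eq:stability}, so is $\tilde v-v$, and likewise $\tilde v'-v'$. Therefore
\begin{equation}\label{eq:rayleigh}
\langle\tilde v',T_W\tilde v\rangle-\zeta\langle\tilde v',\tilde v\rangle=\langle\tilde v'-v',(T_W-\zeta)(\tilde v-v)\rangle=O(\delta\tau^2+\tau^4).
\end{equation}

In the expectations below, $v_0',\chi'$ are evaluated at $X_0$ and $v_0,\chi$ at $X_\ell$. We have
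\[
\langle\tilde v',T_W\tilde v\rangle=\E[(v_0'W_0v_0)\,e^u]+\E[(W_0v_0)\,\chi'e^u]+\E[(v_0'W_0)\,\chi e^u]+\E[(W_0)\,\chi'\chi e^u].
\]
Each factor in parentheses does not depend on $z$, and equals $1+O(\delta)$ in $L^2$. Up to $O(\tau^2)$ in $L^2$, the remaining factors equal $1+u$, $\chi'$, $\chi$ and $0$. So replacing the factors in parentheses by $1$ changes the sum by a constant, a linear form of size $O(\delta\tau)$, and an error $O(\delta\tau^2)$. After this replacement the sum is
\[
\E[(1+\chi')e^u(1+\chi)]=1+Q_2(z)+Q_3(z)+O(\tau^4).
\]
Here $Q_2=O(\tau^2)$ is a quadratic form that does not depend on $W_0$, and
\begin{equation}\label{eq:Q3}
Q_3=\E\bigl[\tfrac16u^3+\tfrac12u^2(\chi+\chi')+u\chi\chi'\bigr].
\end{equation}
Thus there are linear forms $\Lambda_1,\Lambda_2$ of size $O(\delta\tau)$ such that
\begin{align*}
\langle\tilde v',T_W\tilde v\rangle&=\zeta_0\langle v_0',v_0\rangle+\Lambda_1+Q_2+Q_3+O(\delta\tau^2+\tau^4),\\
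\langle\tilde v',\tilde v\rangle&=\langle v_0',v_0\rangle+\Lambda_2+\langle\chi',\chi\rangle .
\end{align*}
Both constant terms are $1+O(\delta^2)$. We solve \eqref{eq:rayleigh} for $\zeta$ and take logarithms. This gives
\[
\log\zeta=\log\zeta_0+\Lambda_3+\bigl(Q_2-\langle\chi',\chi\rangle\bigr)+Q_3+O(\delta\tau^2+\tau^4),
\]
with a linear form $\Lambda_3=O(\delta\tau)$.

To identify the quadratic and cubic forms, take $W_0=1$ and $f\in H$. By \eqref{eq:powers}, $j^{-1}\log\E e^{sS_{j\ell}(f)}$ converges to $\log\zeta(e^{su_f})$ uniformly for complex $s$ near $0$. The Taylor coefficients converge as well, so the two forms are $\ell\sigma^2/2$ and $\ell\kappa/6$. Multiplying by $N$ gives the expansion.

Finally, $\Theta=NQ_3$. By \eqref{eq:Q3} and H\"older's inequality, $|\partial_h\Theta(z)|\le CN\|u_h\|_2\|u_z\|_4^2$. Together with \eqref{eq:block}, this is \eqref{eq:gradient}.
\end{proof}

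The sum $\sum_a1/p_a$ enters through the following moment bounds.

\begin{lemma}\label{lem:moments}
We have $\int\rho^4d\nu\le\int\Delta^2d\nu\le C\eps^2$. For every $x\in H$,
\[
\rho(x)^2\le C\eps|x|^2\qquad\text{and}\qquad\Delta(x)\le C\eps(1+|x|^3).
\]
\end{lemma}

\begin{proof}
Define $\psi_a\in H$ by $\psi_a\cdot f=f(a)$. By Lemma \ref{lem:var}, $f(a)^2\le\|f\|_2^2/p_a\le2|f|^2/(\gamma tp_a)$. Hence $\ell^2\sum_a|\psi_a|^2\le C\eps^2$, which handles the term $\ell^2\sum_ax(a)^2$ of $\Delta^2$.

Let $Y=\sum_{i<\ell}\psi_{\Val(X_i)}$, so that $u_f=Y\cdot f$. Then $|Y|^2\le\ell\max_a|Y\cdot\psi_a|$, and \eqref{eq:block} gives
\[
N\E|Y|^4\le\ell^2\sum_aN\|u_{\psi_a}\|_2^2\le\tfrac94\ell^2\sum_a|\psi_a|^2\le C\eps^2 .
\]
Since $\rho(x)^4=N\E(Y\cdot x)^4$, we get $\rho(x)^4\le C\eps^2|x|^4$ and $\int\rho^4d\nu=3N\E|Y|^4\le C\eps^2$.

The functions $\Theta(x)$ and $\Theta(x+iy)$ are odd, so they have mean zero under $\nu$ and $\nu\otimes\nu$ respectively. By the Poincar\'e inequality and \eqref{eq:gradient}, their second moments are at most $C\int\rho^4d\nu$. Thus $\int\Delta^2d\nu\le C\eps^2$. The pointwise bound on $\Delta$ now follows from
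\[
|\Theta(x+iy)|\le|\Theta(y)|+C|x|\bigl(\rho(x)^2+\rho(y)^2\bigr),
\]
which is another consequence of \eqref{eq:gradient}.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $\eps\le\eta\le1$, and let $B$ be a real quadratic form on $H$. Then $|B(y)|\le\|B\|_{L^2(\nu)}|y|^2$. If $\|B\|_{L^2(\nu)}\le c$, then
\[
\int_{\{\ell\|y\|_\infty\le2\eta\}}\exp\bigl(B(y)+c\eta^{-2}\rho(y)^4\bigr)\,d\nu(y)\le C .
\]
\end{lemma}

\begin{proof}
If $B$ has eigenvalues $b_i$, then $\|B\|_{L^2(\nu)}^2=(\sum b_i)^2+2\sum b_i^2$. This gives the first claim. For small $\|B\|_{L^2(\nu)}$ it also gives $\int e^{2B}d\nu=\prod(1-4b_i)^{-1/2}\le C$.

The function $F(y)=\sqrt N\,\|\min\{u_y^2,4\eta^2\}\|_2$ equals $\rho(y)^2$ on the domain of integration. It is $6\eta$-Lipschitz on $H$ by \eqref{eq:block}, and its mean is at most $C\eps\le C\eta$ by Lemma \ref{lem:moments}. By concentration, $\int\exp(2c\eta^{-2}F^2)d\nu\le C$ for small $c$. The Cauchy--Schwarz inequality finishes the proof.
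\end{proof}

We can now estimate the integral in \eqref{eq:inversion}. Let $\eta\le\beta/3$ be a small absolute constant. In the next two lemmas and their proofs, $c$ and $C$ do not depend on $\eta$. Fix $x\in H$ with $\Delta(x)\le\eta^2$, and put
\[
B(y)=\re\Theta(x+iy)-\Theta(x).
\]
This is a quadratic form in $y$. By the definition of $\Delta$,
\begin{equation}\label{eq:smallx}
\eps,\ \ \ell\|x\|_\infty,\ \ \rho(x)^2,\ \ |\Theta(x)|,\ \ \tfrac12\|B\|_{L^2(\nu)}\ \ \text{are all at most }\eta^2 .
\end{equation}
Cut $D$ into the compact convex cells
\[
D_j=\{y\in D\colon|\ell y(a)-2\eta j_a|\le\eta\ \ \forall\,a\},\qquad j\in\Z^q,
\]
which overlap in null sets. We write $|D_j|$ for the measure of $D_j$.

\begin{lemma}\label{lem:cells}
If $\eta$ is small enough, then for every $j\in\Z^q$,
\[
e^{-|x|^2/2}\int_{D_j}|M(x+iy)|\,dy\le C\exp\Bigl(-c\eta^2\gamma^3t\sum_ap_aj_a^2\Bigr)+Ce^{-cN}|D_j| .
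\]
\end{lemma}

\begin{proof}
Assume that $D_j$ is nonempty. Let $y_0$ minimize $K$ on $D_j$, and put $K_0=K(y_0)$.

Suppose first that $K_0>N/L$. For $y\in D_j$, \eqref{eq:crude2} gives $\|A_{iy}^{2\ell}\|\le1-c$. Also
\[
\|A_{x+iy}^{2\ell}-A_{iy}^{2\ell}\|\le e^{2\ell\|x\|_\infty}-1\le C\eta^2 .
\]
For small $\eta$ it follows that $|M(x+iy)|\le Ce^{-cN}$ on $D_j$, which is enough.

Suppose now that $K_0\le N/L$. By Lemma \ref{lem:rankone}, we can apply Lemma \ref{lem:expansion} to $W_0=\omega e^{iu_{y_0}}$, and $N\delta^2\le2K_0$. For $\ell\|z\|_\infty\le3\eta$ let $F(z)=N\log|\zeta(W_0e^{u_z})|$. Thus $e^{F(z)/N}$ is the spectral radius of $A_{iy_0+z}^\ell$. We have $F(0)=O(K_0)$ and
\begin{equation}\label{eq:F}
F(z)=F(0)+\re\bigl(\Lambda(z)+\tfrac12z\cdot z+\Theta(z)\bigr)+O\bigl(\eta K_0+\eta^{-1}\rho(z)^4\bigr).
\end{equation}
Apply \eqref{eq:powers} to the first $\lfloor N\rfloor$ blocks. The remaining steps contribute a function bounded by $e^{\ell\|x\|_\infty}\le2$, so
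\begin{equation}\label{eq:MF}
|M(x+iy_0+iy)|\le Ce^{F(x+iy)}+C2^{-N}\qquad\forall\,y\in D_j-y_0 .
\end{equation}

\emph{Step 1: the linear term in $x$.} Put $x'=x/\eta$, so that $\ell\|x'\|_\infty\le\eta$ and $\rho(x')\le1$. The entries of $A_{x'}$ are the moduli of the entries of $A_{iy_0+x'}$. Comparing spectral radii, and using Lemma \ref{lem:expansion} with $W_0=1$, we get
\[
F(x')\le N\log|\zeta(e^{u_{x'}})|\le\tfrac12|x'|^2+\Theta(x')+C .
\]
By \eqref{eq:F}, $\re\Lambda(x')\le C(K_0+\eta^{-1})$. Hence $\re\Lambda(x)\le C(\eta K_0+1)$.

\emph{Step 2: recentering.} Define the quadratic polynomial
\[
Q(y)=F(0)+\re\Lambda(iy)-\tfrac12|y|^2+B(y).
\]
Let $y\in D_j-y_0$. Then $|u_y|\le2\eta$, so $\rho(y)^4\le9\eta^2|y|^2$ by \eqref{eq:block}. Also $|B(y)|\le2\eta^2|y|^2$, and $\Theta(iy)$ is imaginary. Using \eqref{eq:F} at $x+iy$ and at $iy$, together with Step 1 and \eqref{eq:smallx}, we obtain
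\begin{align*}
F(x+iy)-\tfrac12|x|^2&\le Q(y)+C\bigl(1+\eta K_0+\eta^{-1}\rho(y)^4\bigr),\\
Q(y)&\le F(iy)+C\eta\,(K_0+|y|^2).
\end{align*}
Let $b$ maximize $Q$ on the convex set $D_j-y_0$. If $b+h$ lies in this set, then $\partial_hQ(b)\le0$, and so $Q(b+h)\le Q(b)-\frac12|h|^2+B(h)$. We use the first inequality above at $b+h$ and the second at $b$. Since $\rho(b+h)^4\le72\eta^2|b|^2+8\rho(h)^4$, this gives
\begin{equation}\label{eq:recenter}
F(x+ib+ih)-\tfrac12|x|^2\le\bigl[F(ib)+C\eta(K_0+|b|^2)\bigr]+C-\tfrac12|h|^2+B(h)+C\eta^{-1}\rho(h)^4 .
\end{equation}

\emph{Step 3: the value at $b$.} Put $K_1=K(y_0+b)\ge K_0$. Since $|u_b|\le2\eta$, we have $\Var u_b\le C\Var(e^{iu_b})$, and so $|b|^2\le CK(b)$ by \eqref{eq:block}. The standard deviation of a product of two unimodular variables is at most the sum of their standard deviations. Hence $K(b)\le2K_0+2K_1$, and $K_0+|b|^2\le CK_1$. On the other hand, \eqref{eq:crude2} gives
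\[
F(ib)\le-cK_1-c\gamma t\|y_0+b\|_2^2 .
\]
Every $y\in D_j$ satisfies $|y(a)|\ge\eta|j_a|/\ell\ge c\eta\gamma|j_a|$. So, for small $\eta$, the square bracket in \eqref{eq:recenter} is at most $-c\eta^2\gamma^3t\sum_ap_aj_a^2$.

Finally, exponentiate \eqref{eq:recenter} and integrate over $h$, which satisfies $\ell\|h\|_\infty\le2\eta$. Lemma \ref{lem:exp} applies, because $C\eta^{-1}\le c\eta^{-2}$ for small $\eta$. In view of \eqref{eq:MF}, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:center}
If $\eta$ is small enough, then, with $z=x+iy$,
\[
e^{-|x|^2/2}\int_H\bigl|\mathbf 1_{D_0}(y)M(z)-(1+\Theta(z))e^{z\cdot z/2}\bigr|\,dy\le C\eta^{-2}\Delta(x)^2+C2^{-N}|D_0| .
\]
\end{lemma}

\begin{proof}
Note that $e^{-|x|^2/2}|e^{z\cdot z/2}|\,dy=d\nu(y)$. By Lemma \ref{lem:D}, $D_0=\{y\in H\colon\ell\|y\|_\infty\le\eta\}$. Hence $\nu(H\setminus D_0)\le\eta^{-2}\int\Delta^2d\nu\le C\eta^{-2}\eps^2$. By the Cauchy--Schwarz inequality, $H\setminus D_0$ contributes at most $C\eta^{-2}\Delta(x)^2$.

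Let $y\in D_0$, and put $s=|z|/\sqrt N\le2\|u_z\|_2\le4\eta$. Write $t=\lfloor N\rfloor\ell+m$ and $f=A_z^m1$. Let $\zeta,v,v'$ belong to $W=e^{u_z}$. By \eqref{eq:block} and \eqref{eq:first}, the functions $v,v',f$ equal $1+O(s)$ in $L^2$. Since $S_m(z)$ and $u_z$ have mean zero, $\mu(f)$ and $\zeta$ equal $1+O(s^2)$. Hence so do $\langle v',f\rangle$ and $\langle v',v\rangle$, and \eqref{eq:powers} gives $M(z)=\zeta^Ne^{O(s^2)}+O(2^{-N})$.

Now $s^2\le4\rho(z)^2/\sqrt N\le2\rho(z)^4+2/N$. By Lemma \ref{lem:expansion} with $W_0=1$ and by \eqref{eq:N},
\[
M(z)=e^{z\cdot z/2+\Theta(z)+\xi}+O(2^{-N}),\qquad|\xi|\le C\bigl(\Delta(x)^2+\rho(y)^4\bigr).
\]
We use the elementary inequality
\[
|e^{\Theta+\xi}-1-\Theta|\le\bigl(|\xi|+|\Theta|^2\bigr)\cdot e^{|\xi|}\bigl(1+e^{\re\Theta}\bigr).
\]
The first factor is $O(\Delta(x)^2)$ in $L^2(D_0,\nu)$, by hypercontractivity and Lemma \ref{lem:moments}. The second factor is $O(1)$ in $L^2(D_0,\nu)$, by \eqref{eq:smallx} and Lemma \ref{lem:exp}. The Cauchy--Schwarz inequality gives the result.
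\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $\eta$ so that the last two lemmas hold, and let $\Delta(x)\le\eta^2$. With $z=x+iy$,
\[
g_t^*\int_H(1+\Theta(z))\,e^{z\cdot z/2-z\cdot x_k}\,dy=g_t(k)(1+\Ed(x_k)).
\]
Indeed, the left side does not depend on $x$ by Cauchy's theorem, and for $x=x_k$ this is the definition of $\Ed$. Subtract this identity from \eqref{eq:inversion}. Apply Lemma \ref{lem:center}, and sum the bounds of Lemma \ref{lem:cells} over $j\ne0$ using \eqref{eq:theta}. The difference is at most
\[
Cg_t^*e^{|x|^2/2-x\cdot x_k}\bigl(\Delta(x)^2+\eps^2+e^{-cN}/g_t^*\bigr).
\]
By Hadamard's inequality and Lemma \ref{lem:var}, $1/g_t^*\le(4\pi t/\gamma)^{q/2}$. By \eqref{eq:N}, $q\le C\sqrt N$ and $t/\gamma\le CN^2$. Thus $e^{-cN}/g_t^*\le C/N\le C\eps^2$. Since $\eps\le\Delta(x)$, the theorem follows.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:binary}}\label{sec:main}

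\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:moments}, $|\Ed(x_k)|\le\Delta(x_k)\le C\eps(1+R(k)^3)$. So Theorem \ref{thm:general} with $x=x_k$ gives \eqref{eq:relative}. Next, choose a unit vector $x$ with $x\cdot x_k=R(k)$. Then $\Delta(x)\le C\eps$, and Theorem \ref{thm:general} gives
\[
|\prob{Z_t=k}-g_t(k)|\le Cg_t^*\Bigl(\eps(1+R(k)^3)e^{-R(k)^2/2}+\eps^2e^{-R(k)}\Bigr).
\]
This implies \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:binary}]
Here $\gamma\eps=(\gamma t\alpha(1-\alpha))^{-1/2}$, and the claimed bound is $C\gamma\eps^2$. By Lemma \ref{lem:var}, $g_t^*\le\gamma\eps$. So Theorem \ref{thm:main} settles the case $\eps\le c$. In the other case, \eqref{eq:crude1} with $m=1$ gives
\[
|\E e^{i\theta Y_t}|\le C\exp\bigl(-c\gamma t\alpha(1-\alpha)\theta^2\bigr)\qquad(|\theta|\le\pi).
\]
By Fourier inversion, $\prob{Y_t=k}\le C\gamma\eps$. Since $\eps>c$, both this probability and $g_t^*$ are at most $C\gamma\eps^2$.
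\end{proof}

\section{Proofs of Theorem \ref{thm:tv} and Theorem \ref{thm:lower}}\label{sec:tv}

Let $\|\Theta\|_{HS}^2$ be the sum of the squared entries, in an orthonormal basis of $H$, of the symmetric trilinear form associated with $\Theta$. Replacing $x$ by $x+iy$ and averaging over $y$ turns each monomial into the corresponding Hermite polynomial. Together with Lemma \ref{lem:moments}, this gives
\begin{equation}\label{eq:HS}
6\|\Theta\|_{HS}^2=\int\Ed^2d\nu\le C\eps^2 .
\end{equation}

\begin{proposition}\label{prop:l1}
If $\eps\le c$, then $\sum_k|\prob{Z_t=k}-g_t(k)(1+\Ed(x_k))|\le C\eps^2$, and
\[
c\|\Theta\|_{HS}-C\eps^2\le\|Z_t-\mathcal N_t\|_{TV}\le C\|\Theta\|_{HS}+C\eps^2 .
\]
\end{proposition}

\begin{proof}
Write $\tilde g(k)=g_t(k)(1+\Ed(x_k))$. The polynomial $\Ed$ is odd, so Lemmas \ref{lem:poisson} and \ref{lem:moments} give
\[
\sum_kg_t(k)=1+O(\eps^2),\qquad\sum_k\tilde g(k)=1+O(\eps^2),\qquad\sum_kg_t(k)\Delta(x_k)^2\le C\eps^2 .
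\]
Let $I$ be the set of those $k$ for which $\Delta(x_k)$ is at most the constant $c$ of Theorem \ref{thm:general}. That theorem, with $x=x_k$, gives $\sum_{k\in I}|\prob{Z_t=k}-\tilde g(k)|\le C\eps^2$. For $k\notin I$ we have $|\tilde g(k)|\le Cg_t(k)\Delta(x_k)^2$, so $\sum_{k\notin I}|\tilde g(k)|\le C\eps^2$. It follows that $\prob{Z_t\in I}\ge1-C\eps^2$. This proves the first claim, and therefore
\[
\|Z_t-\mathcal N_t\|_{TV}=\tfrac12m_1+O(\eps^2),\qquad\text{where }m_s=\sum_kg_t(k)|\Ed(x_k)|^s .
\]
By Lemma \ref{lem:poisson}, \eqref{eq:HS} and hypercontractivity, $m_2$ is comparable to $\|\Theta\|_{HS}^2$ and $m_4\le C\|\Theta\|_{HS}^4$. H\"older's inequality gives $m_1\le C\sqrt{m_2}$ and $m_2^3\le m_1^2m_4$. So $m_1$ is comparable to $\|\Theta\|_{HS}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
For $\eps\le c$, combine Proposition \ref{prop:l1} with \eqref{eq:HS}. For $\eps>c$ the bound is trivial.
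\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first show that a rare label has a large third cumulant. Fix a label $a$ with indicator function $\mathbf 1_a$. Put $f=\mathbf 1_a-p_a$ and $e_{ij}=\E f(X_0)f(X_i)f(X_j)$. Expanding the product shows that $e_{00}\ge p_a-3p_a^2$, and that $e_{ij}\ge-3p_a^2$ for all $i,j$.

If $\max\{|i|,|j|\}=s$, then the first or the last of the times $0,i,j$ is at distance at least $s/2$ from the other two. Since $|f|\le1$, the Markov property gives $|e_{ij}|\le\lambda^{s/2}\|f\|_2^2\le\lambda^{s/2}p_a$. Hence, for every $m\ge1$,
\[
\kappa(f)\ge p_a-3(2m+1)^2p_a^2-p_a\sum_{s>m}8s\lambda^{s/2}.
\]
So there is $p_*=p_*(\lambda)>0$ such that $\kappa(f)\ge p_a/2$ whenever $p_a\le p_*$.

Let $\|\kappa\|$ be the Hilbert--Schmidt norm of $\kappa$ on $H$ for the inner product of $L^2(\mu)$. It does not change if we extend $\kappa$ to all functions of the label by $\kappa(f)=\kappa(f-\mu(f))$. Using the orthonormal basis $(\mathbf 1_a/\sqrt{p_a})_a$, we get for $q\ge2/p_*$
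\[
\|\kappa\|^2\ge\frac14\sum_{a\colon p_a\le p_*}\frac1{p_a}\ge\frac14\Bigl(\sum_a\frac1{p_a}-\frac1{p_*^2}\Bigr)\ge\frac18\sum_a\frac1{p_a}.
\]
Now take a basis of $H$ that is orthogonal for both inner products. Since $|f|^2\le(2t/\gamma)\|f\|_2^2$,
\[
\|\Theta\|_{HS}^2\ge(t/6)^2(\gamma/2t)^3\|\kappa\|^2\ge c\gamma^6\eps^2 .
\]
By Proposition \ref{prop:l1}, the distance is at least $c\gamma^3\eps-C\eps^2$, and the theorem follows.
\end{proof}

\section{Proof of Example \ref{ex:sharp}}\label{sec:example}

In the example the labels come in pairs. The walk mostly alternates between the two labels of a pair, which keeps the variance of their difference small. Occasionally it is held on one of the two labels for about $1/\gamma$ steps, which creates a large third cumulant.

\begin{proof}[Proof of Example \ref{ex:sharp}]
We take $\gamma$ small. We may assume that it is rational, after increasing it by a factor of at most $2$. Let $V$ consist of $q$ label classes of a suitable common size, and let $\mu$ be uniform. For each $1\le j\le q/2$, call a fraction $\gamma^2$ of the vertices with label $2j-1$ \emph{slow}, and a fraction $\gamma^2$ of those with label $2j$ \emph{fast}. Match the remaining vertices of label $2j-1$ with the remaining vertices of label $2j$. If $q$ is odd, all vertices with label $q$ are fast.

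Let $U$ be the involution that exchanges matched vertices and fixes the others. Put $r=1$ on fast vertices and $r=\gamma$ elsewhere, and define
\[
Pf=(1-r)\,f\circ U+r\,\mu(rf)/\mu(r).
\]
This matrix is symmetric, stochastic and rational, so it is the transition matrix of a regular graph. For real $f$ of mean zero we have $\langle f,Pf\rangle\ge-\lambda\|f\|_2^2$ and
\[
\|f\|_2^2-\langle f,Pf\rangle\ge\mu(rf^2)-\mu(rf)^2/\mu(r)=\min_{s\in\mathbb R}\mu\bigl(r(f-s)^2\bigr)\ge\gamma\|f\|_2^2 .
\]
So the graph is a $\lambda$-expander.

For $y\in H$ write $y(2j-1)=s_j+d_j$ and $y(2j)=s_j-d_j$. Let $h$ equal $y$ on fast vertices and $y/\gamma$ on slow vertices. On the matched vertices of labels $2j-1$ and $2j$, let $h=s_j/\gamma+d_j/(1+\lambda)$ and $h=s_j/\gamma-d_j/(1+\lambda)$ respectively. Then $h-(1-r)h\circ U=y$. Taking means gives $\mu(rh)=0$. Hence $Ph=(1-r)h\circ U$ and $h-Ph=y$. From $\sigma^2(y)=\|h\|_2^2-\|Ph\|_2^2$ we get
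\begin{equation}\label{eq:exvar}
\sigma^2(y)=\mu\bigl(r(2-r)h^2\bigr)\ge\gamma\|h\|_2^2\ge\frac cq\sum_j\Bigl(\frac{s_j^2}\gamma+\gamma d_j^2\Bigr).
\end{equation}
Put $h_0=h-\mu(h)=\sum_{i\ge0}P^iy$. Ordering the three times in the definition of $\kappa$ and using reversibility, we find
\[
\kappa(y)=\mu\bigl(y^3+6y^2Ph_0+6y(Ph_0)^2\bigr)=\mu(y^3+6y\,h\,Ph)-6\mu(h)\sigma^2(y).
\]
The $j$-th pair of labels contributes to $\mu(y^3+6y\,h\,Ph)$ the amount
\begin{equation}\label{eq:pair}
\frac1q\Bigl[(\gamma^2+6\lambda)(s_j+d_j)^3+\gamma^2(s_j-d_j)^3+b_1s_j^3+b_2s_jd_j^2\Bigr].
\end{equation}
Here $b_1$ depends only on $\lambda$, and $b_2=(1-\gamma^2)(6-12\lambda/(1+\lambda)^2)\in[0,6]$.

Let $f_j=\mathbf 1_{2j-1}-\mathbf 1_{2j}$. The corresponding functions $h$ have disjoint supports and mean $\gamma\lambda/q$. By \eqref{eq:exvar}, the $f_j$ are orthogonal in $H$ and $\sigma^2(f_j)\le8\gamma/q$. By \eqref{eq:pair}, $\kappa(f_j)\ge6\lambda/q-48\gamma^2/q^2\ge1/q$. Therefore
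\[
\|\Theta\|_{HS}^2\ge\sum_j\frac{\Theta(f_j)^2}{|f_j|^6}\ge\frac{cq^2}{\gamma^3t}=c\eps^2 .
\]
Proposition \ref{prop:l1} now gives the lower bound in total variation.

For the local bound, put $f=\sum_jf_j$, so that $\sigma^2(f)\le4\gamma$. By \eqref{eq:exvar}, the linear form $y\mapsto\mu(h)$ is bounded by $\sigma(y)/\sqrt\gamma$. Hence the derivative of $\mu(h)\sigma^2(y)$ in the direction $f$ is $O(\sigma^2(y))$. Again by \eqref{eq:exvar}, $q^{-1}\sum_j(s_j^2+|s_jd_j|)=O(\sigma^2(y))$. Differentiating \eqref{eq:pair} in $d_j$, we obtain
\[
\partial_f\kappa(y)=\frac{18\lambda}q\sum_jd_j^2+O(\sigma^2(y)).
\]
The linear form $d_j$ equals $1$ at $f_j$, so $\int d_j^2\,d\nu\ge|f_j|^{-2}\ge q/(8\gamma t)$. On the other hand, $\int\sigma^2d\nu=(q-1)/t$. For small $\gamma$, the unit vector $\hat f=f/|f|$ therefore satisfies
\[
\Ed(2\hat f)-8\Ed(\hat f)=6\int\partial_{\hat f}\Theta\,d\nu\ge\frac{cq}{\gamma|f|}\ge c\eps .
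\]
So $|\Ed(x)|\ge c\eps$ at some point $x$ with $|x|\le2$.

There is a real vector $\xi$ with sum $t$ such that $x\cdot y=\sum_a\xi_ay(a)$ for all $y\in H$. Round it to some $k\in\Z^q_t$ with $|k_a-\xi_a|\le1$ for all $a$. The Cauchy--Schwarz inequality and Lemma \ref{lem:var} give $|x_k-x|\le C\eps$. By \eqref{eq:gradient} and Lemma \ref{lem:moments}, $\Ed$ is $C\eps$-Lipschitz on the ball of radius $3$. Hence, for small $\eps$, we have $|x_k|\le3$ and $|\Ed(x_k)|\ge c\eps$. Theorem \ref{thm:general}, applied at the point $0\in H$, now yields
\[
|\prob{Z_t=k}-g_t(k)|\ge g_t^*\bigl(e^{-9/2}|\Ed(x_k)|-C\eps^2\bigr)\ge c\,\eps\,g_t^* .
\]
For $q=2$ we have $\Sigma=\sigma^2(f_1)/4\le\gamma$, and so $\eps g_t^*\ge c/(\gamma^2t)$.
\end{proof}

\end{document}
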